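\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage[mathscr]{eucal}
\usepackage{amssymb}
\usepackage{theorem}

\theoremstyle{change}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{nothing}[theorem]{}

\newcommand{\qed}{\nobreak\hfill$\square$}
\newenvironment{proof}{\noindent{\bf Proof}\ }{\qed\bigskip}

\renewcommand{\le}{\leqslant}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\scrS}{\mathscr{S}}
\newcommand{\scrX}{\mathscr{X}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\Orth}{\mathrm{O}}
\newcommand{\lexp}[2]{{}^{#1}\!#2}

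\title{An elementary proof of the coherence theorem for the trivial source ring\footnote{{\bf MR Subject Classification:} 20C20, 20C15, 19A22. {\bf Keywords:} $p$-permutation modules, coherent characters, projective characters, orthogonal units}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
Boltje and Carman identified the trivial source ring of a finite group $G$ with a ring of coherent tuples of virtual characters of the groups $N_G(P)/P$. We give a short proof of their theorem, valid for every $p$-modular system. It uses neither Green's theorems on vertices, nor Conlon's theorem, nor Brauer's induction theorem. The classical description of virtual projective characters, on which the original proof relies, is obtained along the way. We also give a direct derivation of their description of the orthogonal units.
\end{abstract}

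\section{Introduction}\label{sec intro}

Let $G$ be a finite group and $p$ a prime. Let $\calO$ be a complete discrete valuation ring whose fraction field $K$ has characteristic $0$ and whose residue field $F$ has characteristic $p$. No assumption is made on the size of $K$ or $F$.

\smallskip
The trivial source ring $T(\calO G)$ is the Grothendieck ring, with respect to direct sums, of the $p$-permutation $\calO G$-modules. Such a module $M$ has a Brauer construction $M(P)$ at each member $P$ of the set $\scrS_p(G)$ of $p$-subgroups of $G$. This is a module for the group $W_P:=N_G(P)/P$, see \ref{noth Brauer}. Recording the characters of all the $M(P)$ gives a ring homomorphism
\begin{equation*}
   \beta_G\colon T(\calO G)\to\prod_{P\in\scrS_p(G)} R(KW_P)\,,
\end{equation*}
where $R(KW_P)$ is the ring of virtual characters of $KW_P$-modules. A tuple $(\chi_P)$ in this product is {\em $G$-stable} if $\lexp{g}{\chi_P}=\chi_{\lexp{g}{P}}$ for all $g$ and $P$. It is {\em coherent} if it is $G$-stable and
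\begin{equation}\tag{C}
   \chi_P(xP)=\chi_{P\langle x_p\rangle}(xP\langle x_p\rangle)\quad\text{for all $P\in\scrS_p(G)$ and $x\in N_G(P)$.}
\end{equation}
Our aim is a simpler proof of the following theorem of Boltje and Carman \cite[Theorem~A]{BC}.

\bigskip\noindent
{\bf Theorem A}\quad{\it The map $\beta_G$ is an isomorphism from $T(\calO G)$ onto the ring of coherent tuples.}

\bigskip
McHugh \cite{McHugh} has refined this theorem and applied it to isotypies. The proof in \cite{BC} quotes Conlon's theorem for injectivity. It obtains (C), which also follows from \cite[Lemma~6.2]{Rickard}, from Green's indecomposability theorem. For surjectivity it uses the Green correspondence, the vanishing of characters away from vertices, and the description of virtual projective characters in \cite[Theorems~34 and~36]{Serre}, whose proof there rests on Brauer's induction theorem.

We need none of these results. In place of the indecomposable modules we work with
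\begin{equation*}
   I_P(V):=\Ind_{N_G(P)}^G\,\Inf_{W_P}^{N_G(P)}(V)\,,\quad\text{$V$ a projective $\calO W_P$-module.}
\end{equation*}
Their Brauer constructions can be written down, and the resulting formula shows at once that $\beta_G$ is triangular and that (C) holds (Lemma~\ref{lem formula}). They span $T(\calO G)$ by the Krull--Schmidt theorem (Lemma~\ref{lem span}). Finally, the spanning property, {\em applied to the trivial module}, yields the description of virtual projective characters by induction on $|G|$ (Proposition~\ref{prop projective}). A reader who prefers to quote that description, as \cite{BC} does, needs only the two lemmas and the three short paragraphs that conclude the proof.

\smallskip
Several ingredients have earlier sources. The modules $I_P(V)$ and their Brauer quotients appear in Barker's work \cite{Barker}, and their spanning property is a known consequence of the Green correspondence. Matching a coherent tuple from the largest subgroups downwards is the strategy of \cite{BC}. Writing the trivial module as a virtual projective module plus modules induced from $p$-local subgroups is familiar from the theory of subgroup complexes, see Webb \cite{Webb}. The comparison of projective characters modulo a normal $p$-subgroup is close to an observation of Reynolds, see \cite[Section~3]{Robinson}. Our contribution is to combine these ideas into a proof which needs only the basic facts listed in Section~\ref{sec prel}.

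\smallskip
The main application in \cite{BC} concerns the group $\Orth(T(\calO G))$ of all $u\in T(\calO G)$ with $uu^\circ=1$, where $-^\circ$ is induced by $\calO$-duality. Let $S$ be a Sylow $p$-subgroup of $G$ and $\calF=\calF_S(G)$ its fusion system. The Burnside ring $B(\calF)$ consists of those elements of the Burnside ring $B(S)$ whose marks agree at $G$-conjugate subgroups of $S$. The next statement is \cite[Theorem~C]{BC}.

\bigskip\noindent
{\bf Theorem B}\quad{\it Let $L$ be the group of $G$-stable tuples of homomorphisms $W_P\to F^\times$, $P\in\scrS_p(G)$, that satisfy {\rm (C)}. Then $\Orth(T(\calO G))\cong B(\calF)^\times\times L$.}

\bigskip
Theorem~A is proved in Section~\ref{sec A}, together with its versions for blocks and for restricted vertices. Theorem~B is proved in Section~\ref{sec units}. There the classical transfer replaces the splitting theorem of Barsotti and Carman used in \cite{BC}.

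\bigskip
{\bf Notation}\quad Modules are finitely generated, and $\calO G$-modules are free over $\calO$. We write $M\mid M'$ when $M$ is isomorphic to a direct summand of $M'$, and $\bar M$ for $F\otimes_\calO M$. The $p$-part and $p'$-part of $x\in G$ are $x_p$ and $x_{p'}$, and $x$ is {\em $p$-singular} if $x_p\neq1$. We put $\lexp{g}{P}=gPg^{-1}$, and $Q\le_G P$ means that $Q\le\lexp{g}{P}$ for some $g\in G$.

The subgroup of $T(\calO G)$ spanned by the projective modules is $Pr(\calO G)$. The map $\kappa\colon T(\calO G)\to R(KG)$ takes a module to its character. The group of elements of $R(KG)$ that vanish on all $p$-singular elements is $R^0(KG)$.

\section{Preliminaries}\label{sec prel}

\begin{nothing}\label{noth facts}
We use the following standard facts. See \cite{Broue} for (a), and \cite[Chapters~14 and~15]{Serre} for (b) and (c).

\smallskip
(a) The Krull--Schmidt theorem holds for $\calO G$-modules. The $p$-permutation modules are the direct summands of permutation modules. They restrict to permutation modules on $p$-subgroups, and each indecomposable one is a summand of $\calO[G/P]$ for some $P\in\scrS_p(G)$.

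\smallskip
(b) Projectivity is preserved by restriction, by induction, and by tensoring with any $\calO G$-module. A projective $\calO G$-module $U$ is determined up to isomorphism by $\bar U$. The indecomposable ones are the projective covers of the simple $FG$-modules. A normal $p$-subgroup acts trivially on every simple $FG$-module.

\smallskip
(c) Every $KG$-module has the form $K\otimes_\calO M$ for an $\calO G$-module $M$, and the composition factors of $\bar M$ depend only on the character of $M$.

\smallskip
(d) One has $\kappa(Pr(\calO G))\subseteq R^0(KG)$. Indeed, let $U$ be projective and $x_p\neq 1$. After a finite extension of scalars, $U$ is the direct sum of the eigenspaces of $x_{p'}$. Each eigenspace is projective, hence free, over the local ring $\calO\langle x_p\rangle$. So $x$ has trace $0$ on it.
\end{nothing}

\begin{nothing}\label{noth Brauer}
We recall the Brauer construction over $\calO$. Let $P\in\scrS_p(G)$ and let $M$ be a $p$-permutation $\calO G$-module. On a transitive $N_G(P)$-set, $P$ fixes either every point or none. By \ref{noth facts}(a) there is therefore a decomposition
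\begin{equation*}
   \Res^G_{N_G(P)}(M)=M(P)\oplus M'
\end{equation*}
such that $P$ acts trivially on $M(P)$ and $M'$ has a $P$-stable basis without fixed points. The Krull--Schmidt theorem shows that the $\calO W_P$-module $M(P)$ is unique up to isomorphism. It lifts the usual Brauer quotient, and it is the module used in \cite{BC}. Its rank is the number of fixed points in any $P$-stable basis of $M$.

The decomposition is compatible with direct sums, tensor products, duals and conjugation. Hence $\beta_G([M]):=\bigl(\kappa([M(P)])\bigr)_P$ defines a ring homomorphism which commutes with duality and takes $G$-stable values.
\end{nothing}

\section{Proof of Theorem~A}\label{sec A}

We also write $I_P$ for the additive map $Pr(\calO W_P)\to T(\calO G)$ given by $[V]\mapsto[I_P(V)]$. Its image depends only on the conjugacy class of $P$. Note that $I_P(\calO W_P)\cong\calO[G/P]$.

\begin{lemma}\label{lem formula}
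Let $P,Q\in\scrS_p(G)$ and let $V$ be a projective $\calO W_P$-module.

\smallskip
{\rm (a)} One has $I_P(V)(P)\cong V$, and $I_P(V)(Q)=0$ unless $Q\le_G P$.

\smallskip
{\rm (b)} The tuple $\beta_G([I_P(V)])$ is coherent.
\end{lemma}

\begin{proof}
Write $I_P(V)=\bigoplus_g g\otimes V$, with $g$ running through representatives of $G/N_G(P)$. We claim that
\begin{equation}\label{eqn Brauer}
   I_P(V)(Q)\cong\bigoplus_{g\,:\ Q\le\lexp{g}{P}} g\otimes V\,.
\end{equation}
The right hand side is $N_G(Q)$-stable, and $Q$ acts trivially on it. The sum of the remaining terms is also $N_G(Q)$-stable, and we must see that it has no trivial summand as an $\calO Q$-module. By additivity it suffices to treat $V=\calO W_P$. In that case it is spanned by the points of $G/P$ not fixed by $Q$. This proves (\ref{eqn Brauer}), and (a) follows.

Let $\psi$ be the character of $V$. An element $x\in N_G(Q)$ permutes the summands in (\ref{eqn Brauer}), and it stabilizes $g\otimes V$ exactly when it normalizes $\lexp{g}{P}$. Its trace on $g\otimes V$ is then $\psi(g^{-1}xgP)$, which by \ref{noth facts}(d) is zero unless $x_p\in\lexp{g}{P}$. So the trace of $x$ on $I_P(V)(Q)$ is
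\begin{equation*}
   \sum_{g\,:\ Q\langle x_p\rangle\le\lexp{g}{P},\ x\in N_G(\lexp{g}{P})}\psi(g^{-1}xgP)\,.
\end{equation*}
Replacing $Q$ by $Q\langle x_p\rangle$ does not change this sum, which proves (b).
\end{proof}

\begin{lemma}\label{lem span}
If $P\in\scrS_p(G)$ and $M\mid\calO[G/P]$, then $[M]\in\sum_{Q\le P}I_Q(Pr(\calO W_Q))$. In particular, the classes $[I_P(V)]$, with $P\in\scrS_p(G)$ and $V$ projective, span $T(\calO G)$.
\end{lemma}

\begin{proof}
We use induction on $|P|$. Suppose first that $M(P)=0$. A split surjection $r\colon\calO[G/P]\to M$ factors through $\Ind_P^G\Res^G_P(M)$, by way of $gP\mapsto g\otimes r(P)\mapsto g\,r(P)$. Thus $M\mid\Ind_P^G\Res^G_P(M)$. Since $M(P)=0$, the latter is a direct sum of modules $\calO[G/Q]$ with $Q<P$. The induction hypothesis now applies to each indecomposable summand of $M$.

There remains the case that $M$ is indecomposable and $M(P)\neq0$. As $M\mid I_P(\calO W_P)$, we have $I_P(V)\cong M\oplus M'$ for some indecomposable summand $V$ of $\calO W_P$. By Lemma~\ref{lem formula}(a), $V\cong M(P)\oplus M'(P)$, and so $M'(P)=0$. The first case applies to $M'$, and $[M]=[I_P(V)]-[M']$.
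\end{proof}

The next statement is classical, see \cite[Theorems~34 and~36]{Serre}. We deduce it from Lemma~\ref{lem span}.

\begin{proposition}\label{prop projective}
For every finite group $G$, the map $\kappa\colon Pr(\calO G)\to R^0(KG)$ is bijective.
\end{proposition}

\begin{proof}
We use induction on $|G|$.

\smallskip
{\em Case 1: $G$ has a normal $p$-subgroup $N\neq1$.} Taking $N$-coinvariants gives a commutative square
\begin{equation*}
\begin{array}{ccc}
   Pr(\calO G) & \stackrel{\kappa}{\longrightarrow} & R^0(KG)\\[3pt]
   \big\downarrow & & \big\downarrow{\scriptstyle\delta}\\[3pt]
   Pr(\calO[G/N]) & \stackrel{\kappa}{\longrightarrow} & R^0(K[G/N])
\end{array}
\qquad\text{with}\quad \delta(\chi)(xN)=\frac1{|N|}\sum_{y\in xN}\chi(y)\,.
\end{equation*}
Here $\delta$ has values in $R^0(K[G/N])$ because a $p$-singular coset consists of $p$-singular elements. The left map is bijective, since $G$ and $G/N$ have the same simple modules over $F$ and projective covers go to projective covers. The bottom map is bijective by induction. It is therefore enough to show that $\delta$ is injective.

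Let $x$ be a $p'$-element. Each $p'$-element of $xN$ generates a complement to $N$ in $N\langle x\rangle$, and this complement meets $xN$ only once. By Schur--Zassenhaus, these elements are all conjugate to $x$. So for $\chi\in R^0(KG)$, the value $\delta(\chi)(xN)$ is a positive rational multiple of $\chi(x)$. Thus $\delta(\chi)=0$ forces $\chi=0$.

\smallskip
{\em Case 2: $G$ has no such subgroup.} Then $N_G(P)<G$ for all $1\neq P\in\scrS_p(G)$. Lemma~\ref{lem span}, applied to the trivial module, gives
\begin{equation}\label{eqn one}
   1=\pi+\sum_i\ind_{H_i}^G(\omega_i)\quad\text{with $\pi\in Pr(\calO G)$, $H_i<G$ and $\omega_i\in T(\calO H_i)$.}
\end{equation}
For $\chi\in R^0(KG)$, multiplication by (\ref{eqn one}) yields
\begin{equation*}
   \chi=\kappa(\pi)\,\chi+\sum_i\ind_{H_i}^G\bigl(\kappa(\omega_i)\,\res^G_{H_i}(\chi)\bigr)\,.
\end{equation*}
By induction, each $\res^G_{H_i}(\chi)$ is a virtual projective character. By \ref{noth facts}(b) and (c), every term on the right then lies in $\kappa(Pr(\calO G))$. So $\kappa$ is surjective.

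Now let $U$ and $U'$ be projective with equal characters, and put $\gamma:=[U]-[U']$. By induction $\res^G_{H_i}(\gamma)=0$ for all $i$, so multiplication by (\ref{eqn one}) yields $\gamma=\pi\gamma$. The modules $\bar U$ and $\bar U'$ have the same composition factors, and tensoring with a projective module splits a composition series. Hence $\bar V\otimes_F\bar U\cong\bar V\otimes_F\bar U'$, and so $V\otimes_\calO U\cong V\otimes_\calO U'$, for every projective $\calO G$-module $V$. Thus $\gamma=\pi\gamma=0$.
\end{proof}

\begin{proof}{\em of Theorem~A.}\quad
By Lemmas~\ref{lem formula}(b) and~\ref{lem span}, every tuple in the image of $\beta_G$ is coherent. List representatives $P_1,\ldots,P_n$ of the conjugacy classes of $p$-subgroups so that $|P_1|\le\cdots\le|P_n|$. For $\gamma\in Pr(\calO W_{P_i})$, Lemma~\ref{lem formula}(a) gives
\begin{equation}\label{eqn triangular}
   \beta_G(I_{P_i}(\gamma))_{P_i}=\kappa(\gamma)\qquad\text{and}\qquad\beta_G(I_{P_i}(\gamma))_{P_j}=0\quad\text{for $j>i$.}
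\end{equation}

Let $0\neq\omega\in T(\calO G)$. By Lemma~\ref{lem span} we can write $\omega=\sum_iI_{P_i}(\gamma_i)$. If $i$ is the largest index with $\gamma_i\neq0$, then $\beta_G(\omega)_{P_i}=\kappa(\gamma_i)$, which is nonzero by Proposition~\ref{prop projective}. So $\beta_G$ is injective.

Let $\chi=(\chi_P)$ be a nonzero coherent tuple, let $i$ be the largest index with $\chi_{P_i}\neq0$, and put $P:=P_i$. If $xP\in W_P$ is $p$-singular, then $P\langle x_p\rangle>P$, and (C) gives $\chi_P(xP)=0$. By Proposition~\ref{prop projective}, $\chi_P=\kappa(\gamma)$ for some $\gamma\in Pr(\calO W_P)$. By (\ref{eqn triangular}), the coherent tuple $\chi-\beta_G(I_P(\gamma))$ vanishes at $P_i,\ldots,P_n$. Induction on $i$ shows that $\chi$ is in the image of $\beta_G$.
\end{proof}

The two refinements of Theorem~A given in \cite[Section~3]{BC} come out of the same argument.

\begin{notation}
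Let $e$ be a central idempotent of $\calO G$. Let $e(P)\in Z(\calO N_G(P))$ be the idempotent that lifts the image of $e$ under the Brauer homomorphism at $P$. Let $\scrX\subseteq\scrS_p(G)$ be closed under conjugation and under passing to subgroups. We write $T(\calO Ge\,|\,\scrX)$ for the span of the indecomposable $p$-permutation $\calO Ge$-modules with vertex in $\scrX$, that is, of those which are summands of $\calO[G/P]$ for some $P\in\scrX$.
\end{notation}

\begin{corollary}\label{cor blocks}
The map $\beta_G$ sends $T(\calO Ge\,|\,\scrX)$ isomorphically onto the group of coherent tuples with $\chi_P\in R(KW_P\,e(P))$ for all $P$ and $\chi_P=0$ for $P\notin\scrX$.
\end{corollary}

\begin{proof}
First let $e=1$. Lemma~\ref{lem span} gives $T(\calO G\,|\,\scrX)=\sum_{P\in\scrX}I_P(Pr(\calO W_P))$. By Lemma~\ref{lem formula}(a), its image consists of tuples that vanish outside $\scrX$. Conversely, starting from a coherent tuple that vanishes outside $\scrX$, the subtractions in the proof of Theorem~A preserve this property and involve only subgroups in $\scrX$.

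For general $e$, use the standard isomorphism $(eM)(P)\cong e(P)M(P)$. It shows that $\beta_G$ carries the projection $[M]\mapsto[eM]$ to the componentwise projection defined by the $e(P)$. Now pass to the fixed points of these two projections.
\end{proof}

\section{Orthogonal units}\label{sec units}

\begin{nothing}\label{noth units}
(a) Let $W$ be a finite group and let $\chi\in R(KW)$ satisfy $\chi(w)\chi(w^{-1})=1$ for all $w\in W$. Then $\chi$ has norm $1$ and $\chi(1)=\pm1$. Hence $\chi(1)\chi$ is an irreducible character of degree $1$, that is, a homomorphism $W\to K^\times$.

\smallskip
(b) A $p$-permutation $\calO G$-module $M$ has an $S$-stable basis, whose mark at $P\le S$ is the rank of $M(P)$. Since marks determine elements of $B(S)$, we obtain a ring homomorphism $\rho\colon T(\calO G)\to B(\calF)$. If $\beta_G(\omega)=(\chi_P)$, then the mark of $\rho(\omega)$ at $P$ is $\chi_P(1)$.
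\end{nothing}

\begin{proof}{\em of Theorem~B.}\quad
We show that $\rho\colon\Orth(T(\calO G))\to B(\calF)^\times$ has kernel isomorphic to $L$ and admits a section.

By Theorem~A and \ref{noth units}, the kernel is isomorphic to the group of coherent tuples of homomorphisms $\varphi_P\colon W_P\to K^\times$. If $xP$ is a $p$-element, then $x\in P\langle x_p\rangle$, so (C) gives $\varphi_P(xP)=1$. The values of $\varphi_P$ are therefore roots of unity of order prime to $p$. By Hensel's lemma, reduction identifies these with the roots of unity in $F$. So the kernel is isomorphic to $L$.

\smallskip
Let $a\in B(\calF)^\times$. For $P\in\scrS_p(G)$, let $\epsilon_P\in\{\pm1\}$ be the mark of $a$ at any conjugate of $P$ inside $S$. Define
\begin{equation*}
   \chi_P(xP):=\epsilon_{P\langle x_p\rangle}\qquad\text{for $x\in N_G(P)$.}
\end{equation*}
This tuple of class functions is $G$-stable, satisfies (C), and depends multiplicatively on $a$. Moreover $\chi_P(1)=\epsilon_P$. By Theorem~A it provides the required section, once we know that $f:=\epsilon_P\chi_P\colon W_P\to\{\pm1\}$ is a homomorphism. (Yoshida's criterion for units of Burnside rings \cite[Proposition~6.5]{Yoshida} has the same form.)

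After conjugating $P$, we may assume that $P\le S$ and that $D:=N_S(P)/P$ is a Sylow $p$-subgroup of $W_P$. The restriction of $\chi_P$ to $D$ is the virtual permutation character of the $P$-fixed points of $a$. So $f|_D$ is a homomorphism by \ref{noth units}(a). Since $f$ is a class function with $f(w)=f(w_p)$, it is determined by $f|_D$. For odd $p$ this gives $f=1$.

For $p=2$, let $\tau\colon W_P\to\{\pm1\}$ be the transfer of $f|_D$. Let $w\in D$, and let the orbits of $\langle w\rangle$ on $W_P/D$ have representatives $g_iD$ and lengths $n_i$. The evaluation formula for the transfer gives
\begin{equation*}
   \tau(w)=\prod_if(g_i^{-1}w^{n_i}g_i)=\prod_if(w)^{n_i}=f(w)^{[W_P:D]}=f(w)\,.
\end{equation*}
Like $f$, the homomorphism $\tau$ is a class function whose value at an element depends only on the $2$-part of that element. Hence $f=\tau$.
\end{proof}

\end{document}
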